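\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Rationality of the twelve-dimensional Picard modular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unimodular Eisenstein lattice of signature $(n,1)$ defines a ball quotient $X_n$, which for $n\leq6$ is a moduli space of $K3$ surfaces. We prove that $X_{12}$ is birational to a quotient of the Lagrangian Grassmannian $\mathrm{LG}(6,12)$ and is rational, and that $X_{13}$ is uniruled.
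\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the birational types of low-dimensional ball quotients comes from period maps. Ma, Ohashi and Taki \cite{MOT} considered the twenty-four ball quotients that parametrize $K3$ surfaces with a non-symplectic automorphism of order $3$, and proved that at least twenty-two are rational. The largest have dimension $9$, which is as far as $K3$ surfaces can go. In dimension $10$ one finds the moduli space of cubic threefolds (\cite{ACT2}, \cite{LS}), whose rationality is open. Maeda \cite{Mae} obtained uniruled ball quotients of small dimension from reflective modular forms, while many ball quotients of large dimension are of general type \cite{HMY}. One would like to know how far rationality persists.

The basic series of examples is the following. Let $\E=\Z[e^{2\pi i/3}]$, and let $I_{n,1}$ be $\E^{n+1}$ with the Hermitian form $-|z_0|^2+|z_1|^2+\cdots+|z_n|^2$. Its unitary group $\Gamma_n$ acts on the ball $\mathcal{B}^n$ of negative lines, and the quotient
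\[
X_n=\Gamma_n\backslash\mathcal{B}^n
\]
is the \emph{Picard modular variety} of dimension $n$. For $n\leq6$ it contains the space $\mathcal{M}_{20-2n,n+1}$ of \cite{MOT} as an open set, and $X_4$ is the moduli space of stable cubic surfaces \cite{ACT1}. Recently Engel \cite{En} found a birational period map from a moduli space of Calabi--Yau threefolds to $X_{12}$. Before his work no ball quotient of dimension above $10$ had been obtained in such a way. Our main result determines the birational type of this variety.

\begin{theorem}\label{main}
The Picard modular variety $X_{12}$ is rational.
\end{theorem}

We know of no rational ball quotient of dimension above $9$ in the literature. Theorem \ref{main} rests on an explicit model. Let $V$ be the space of binary cubics with its $\SL_2$-invariant symplectic form, and put
\[
W=V\oplus V\oplus V,\qquad Y=\mathrm{LG}(6,W),\qquad G=(\SL_2)^3\rtimes\Sym_3 .
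\]

\begin{theorem}\label{model}
There is a birational period map $\mathcal{P}\colon Y/G\dashrightarrow X_{12}$.
\end{theorem}

The Kodaira dimension is still negative one step further.

\begin{theorem}\label{thirteen}
The Picard modular variety $X_{13}$ is uniruled.
\end{theorem}

The group $\Gamma_{13}$ is commensurable with the group in Allcock's monstrous proposal \cite{Al2}. Indeed, the two lattices have determinants $-1$ and $-3^7$, so they span isometric Hermitian spaces over $\Q(\sqrt{-3})$.

The map $\mathcal{P}$ comes from the sextic fourfolds
\[
t_0^3+t_1^3+t_2^3+Q(s_0^3,\,s_0t_0,\,s_1^3,\,s_1t_1,\,s_2^3,\,s_2t_2)=0
\]
in $\proj(1,1,1,2,2,2)$, where $Q$ is a quadratic form. An eigenspace of their cohomology has Hodge numbers $(1,12)$. The Torelli theorem fails for this eigenspace, because the fourfolds have $15$ moduli. However, the forms $Q$ make up the big cell of $Y$, and the periods turn out to be constant along the orbits of $G$. The reason is that $x^{-2/3}e^{-m^3/x}$ is annihilated by a copy of $\mathfrak{sl}_2$ in the Weil representation of $\mathfrak{sp}_4$. This is an infinitesimal form of the known self-duality of that function under the Fourier transform (see \cite{EKP}). We do not use Engel's construction, and we have not compared his threefolds with these fourfolds.

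To find the degree of $\mathcal{P}$ we count dimensions. Cusp forms pull back to invariant sections on $Y$. The number of cusp forms is given by a volume formula, and the number of invariants can be bounded by branching rules. The comparison gives $\deg\mathcal{P}<1.99$. In this way the only degenerations we have to study are nodal ones. The rationality of $Y/G$ is then proved by turning it into a quadric bundle with a section.

Our argument is specific to dimension $12$. We do not treat $X_n$ for $5\leq n\leq11$, a range that includes the two cases left open in \cite{MOT}. We also do not know whether $X_{13}$ is unirational.

In \S\ref{sec:prelim} we collect facts on modular forms, symplectic groups and the variety $Y$. The period map is constructed in \S\ref{sec:sextic}, and Theorem \ref{model} is proved in \S\ref{sec:degree}. Theorems \ref{main} and \ref{thirteen} are proved in \S\ref{sec:12} and \S\ref{sec:13}.

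We work over $\C$. Quotients by algebraic groups are understood birationally, and we refer to \cite{Do} for the slice method and the no-name lemma. The summands of $W$ are written $V_i$ with $i\in\Z/3$, and we set $G_0=(\SL_2)^3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Picard modular forms}

A modular form of weight $w$ for $\Gamma_n$ is a $\Gamma_n$-invariant holomorphic function $f$ on the cone $\{(z,z)<0\}$ that is homogeneous of degree $-w$. If $f$ is a cusp form, then $|f(z)|^2|(z,z)|^w$ is bounded. Let $S_w$ be the space of cusp forms of weight $w$ for $\Gamma_{12}$. Ratios of cusp forms of equal weight generate $\C(X_{12})$.

\begin{lemma}\label{volume}
As $k\to\infty$ through multiples of $3$, we have $\dim S_{2k}\sim c_X\,k^{12}/12!$, where
\[
c_X=\frac{13\cdot47\cdot691\cdot809\cdot1847}{2^{10}\cdot3^{17}\cdot5^3\cdot11}>0.003469 .
\]
\end{lemma}

\begin{proof}
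We have $\Gamma_{12}=\mu_6\times\mathrm{SU}(I_{12,1})$, and the second factor acts faithfully on the ball. By the proportionality theorem \cite{Mu}, $\dim S_w\sim\upsilon\,w^{12}/12!$ for $6\mid w$. Here $\upsilon$ is the covolume of $\mathrm{SU}(I_{12,1})$, for the measure that gives the compact form volume $1$. The local stabilizers of $I_{12,1}$ are hyperspecial away from $3$ and special at $3$. Prasad's formula (\cite{Pr}, see also \cite{ES}) and the functional equations therefore give
\begin{equation}\label{prasad}
\upsilon=2^{-12}\prod_{j=1}^{6}|\zeta(1-2j)\,L(-2j,\chi_{-3})| .
\end{equation}
The factors are as follows, and their product is $c_X$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\ \hline
|\zeta(1-2j)|&\frac1{12}&\frac1{120}&\frac1{252}&\frac1{240}&\frac1{132}&\frac{691}{32760}\\
|L(-2j,\chi_{-3})|&\frac29&\frac23&\frac{14}3&\frac{1618}{27}&\frac{3694}3&\frac{111202}3
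\end{array}
\]
\end{proof}

As a check on the normalization, the analogue of \eqref{prasad} for $n=4$ is $1/(6^4\cdot5!)$. This agrees with the compactification $\proj(1,2,3,4,5)$ of $X_4$, on which $\sheaf(1)$ has weight $6$.

\subsection{Representations of symplectic groups}

Let $U_\lambda$ be the irreducible representation of $\Sp_{2n}$ with highest weight $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$. We use the following branching rule \cite{WY}. The space $\mathrm{Hom}_{\Sp_{2n-2}}(U_\mu,U_\lambda)$ is nonzero exactly when $\lambda_j\geq\mu_j\geq\lambda_{j+2}$ for all $j$, with $\lambda_{n+1}=0$. In that case it is isomorphic to $\bigotimes_{j=1}^nS^{p_j-q_j}\C^2$ as an $\Sp_2$-module, where $p_1\geq q_1\geq\cdots\geq p_n\geq q_n$ is the rearrangement of $\lambda_1,\dots,\lambda_n,\mu_1,\dots,\mu_{n-1},0$.

\begin{lemma}\label{branching}
$(1)$ For $\Sp_2\subset\Sp_4$ we have $\dim U_{(a,b)}^{\Sp_2}=a-b+1$.

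$(2)$ For $(\Sp_2)^3\subset\Sp_6$, the space of invariants in $U_\lambda$ has dimension $\lambda_2-\lambda_3+1$ if $\lambda_1=\lambda_2+\lambda_3$, and is zero otherwise.

$(3)$ For $\SL_2\subset\Sp(V)$, the space $U_{(a,b)}^{\SL_2}$ is zero if $a+b$ is odd. If $a+b$ is even, its dimension is at most $(a-b+1)/12+O(1)$, uniformly in $a$ and $b$.
\end{lemma}

\begin{proof}
The rule gives $U_{(a,b)}^{\Sp_2}\simeq S^{a-b}\C^2$, which proves (1). It also shows that only the weights $\mu=(l,l)$ with $\lambda_2\geq l\geq\lambda_3$ contribute to (2). For each of them the multiplicity space is $S^{\lambda_1-\lambda_2}\C^2\otimes S^{\lambda_3}\C^2$, and (2) follows.

For (3), put $A=a+2$, $B=b+1$ and $[j]=q^j-q^{-j}$. By Weyl's formula the character of $\SL_2$ on $U_{(a,b)}$ is
\[
\frac{[3A][B]-[3B][A]}{[1]^2[2][3]} .
\]
The number $m$ of invariants is the constant term of its product with $-[1]^2/2$. If $p(N)$ counts the solutions of $4i+6j=N$ in integers $i,j\geq0$, we obtain
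\[
2m=p(3A-B-5)-p(3A+B-5)+p(A+3B-5)-p(|A-3B|-5).
\]
The four arguments have the parity of $a+b$, so $m=0$ in the odd case. For even $N\geq-4$ we have $p(N)=N/12+O(1)$. Hence $m=\min(A-B,2B)/12+O(1)$ in the even case.
\end{proof}

\subsection{Lagrangian subspaces of $W$}\label{ssec:Lag}

The traceless operators on $V$ that are self-adjoint for the symplectic form make up a five-dimensional irreducible representation of $\SL_2$. We identify it with the space of binary quartics. Such an operator satisfies $v^2=I(v)\,\mathrm{id}$, where $I$ is the quadratic invariant. Let $J$ be the cubic invariant, and let $P$ be the affine quadric $\{I=1\}$. For $v\in P$ the eigenspaces $V_\pm(v)$ are mutually orthogonal symplectic planes.

Take $v_0,v_1,v_2\in P$ and isomorphisms
\[
g_i\colon V_+(v_i)\to V_-(v_{i+1})
\]
that multiply the symplectic form by $-1$. The sum of their graphs is a Lagrangian subspace $\Lambda\subset W$, and the graph of $g_i$ is recovered as $\Lambda\cap(V_i\oplus V_{i+1})$. These data have $12+9=\dim Y$ parameters, so they describe a general point of $Y$. The cyclic permutations in $\Sym_3$ shift the indices. The transposition $\tau\colon i\mapsto-i$ acts by
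\begin{equation}\label{tau}
\tau\colon(v_i,g_i)_i\mapsto(-v_{-i},\,g_{-i-1}^{-1})_i .
\end{equation}
In particular, $\Sym_3$ permutes the three functions $J(v_i)^2$. Thus it acts faithfully on $\C(Y)^{G_0}$, and
\begin{equation}\label{six}
[\C(Y)^{G_0}:\C(Y)^G]=6 .
\end{equation}

\section{Sextic fourfolds}\label{sec:sextic}

\subsection{The Hodge structure}

Let $s_i$ and $t_i$ ($i\in\Z/3$) be coordinates of weight $1$ and $2$ on $\C^6$, and set
\[
x_i=s_i^3,\qquad m_i=s_it_i .
\]
Let $\mathcal{Q}$ be the space of quadratic forms in the six variables $x_i,m_i$. For $Q\in\mathcal{Q}$ we define
\[
F_Q=t_0^3+t_1^3+t_2^3+Q(x,m),\qquad\omega=\prod_is_i\,ds_i\wedge dt_i .
\]
They have weight $6$ and $12$ respectively. Let $\mathcal{U}\subset\mathcal{Q}$ be the open set where $F_Q$ has an isolated singularity. It contains the Fermat point $Q=\sum x_i^2$. For $Q\in\mathcal{U}$ we consider
\[
M_Q=\{F_Q=1\}\subset\C^6,\qquad Z_Q=\{F_Q=0\}\subset\proj(1,1,1,2,2,2).
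\]

The polynomial $F_Q$ is invariant under $(\mu_3)^3$, acting by $(s_i,t_i)\mapsto(\zeta_is_i,\zeta_i^{-1}t_i)$, and under the involution $\iota(s,t)=(-s,t)$. Let $\chi$ be the character by which $(\mu_3)^3\times\langle\iota\rangle$ acts on $\omega$. This group contains the weighted scalars $\mu_6$, on which $\chi$ is trivial. Hence the residue map identifies the $\chi$-eigenspace of $H^5(M_Q,\C)$ with
\[
H_Q=H^4_{\mathrm{prim}}(Z_Q,\C)_\chi .
\]
We write $\Pi(Q)\in H_Q$ for the class of $\omega/dF_Q$. Up to a constant it is the residue of $s_0s_1s_2\Omega/F_Q^2$, where $\Omega$ is the Euler form.

\begin{lemma}\label{hodge}
We have $H_Q=H^{3,1}_Q\oplus H^{2,2}_Q$, where $H_Q^{3,1}$ is a line spanned by $\Pi(Q)$ and $\dim H_Q^{2,2}=12$. The local period map $Q\mapsto\C\Pi(Q)$ to $\proj^{12}$ is submersive at the Fermat point. The local system $(H_Q)_{Q\in\mathcal{U}}$ is irreducible.
\end{lemma}

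\begin{proof}
We use the description of the Hodge filtration by the Jacobian ring \cite{St}, at the Fermat point. In the Jacobian ring of $s^6+t^3$, the monomials with the same $\mu_3$-character as $s$ are $s$, $s^4$ and $s^2t$. Taking $\iota$ into account, we see that $H_Q$ has a basis of classes $\phi\,\omega/dF_Q$ with
\[
\phi=1\qquad\text{or}\qquad\phi\in\{x_ix_j,\ x_im_j,\ m_ix_j,\ m_im_j\},\quad i<j .
\]
The first class spans $F^3$, and the other twelve give a basis of $F^2/F^3$. Up to nonzero constants, these twelve are the derivatives of $\Pi$ in the directions $\phi\in\mathcal{Q}$. This proves the first two assertions.

A polarized complex variation of Hodge structure on $\mathcal{U}$ is a direct sum of variations with irreducible monodromy \cite{De}. The line $H^{3,1}$ lies in one of the summands. By submersivity that summand is everything.
\end{proof}

\subsection{The Eisenstein lattice}

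Let $E_Q$ be the $\chi$-eigenspace of $H^5(M_Q,\E)$. It is an $\E$-lattice in $H_Q$ preserved by the monodromy.

\begin{proposition}\label{lattice}
With a positive multiple of the form $\int_{Z_Q}\alpha\wedge\bar\beta$, the lattice $E_Q$ is isometric to $I_{12,1}$.
\end{proposition}

\begin{proof}
We start with an algebraic remark. Let a group of prime order $p$ act on an $\E$-lattice $N$ and preserve a perfect sesquilinear form. For a character $\psi$ with values in $\E^\times$, let $N_\psi$ be the eigenlattice, and let $N^\psi$ be the largest torsion-free quotient on which the group acts by $\psi$. The pairing of $N_\psi$ with $N^\psi$ is perfect. Suppose that the $p$-adic completion of $N$ is the sum of a free module over the group ring and a lattice in which $\psi$ does not occur. Then $N_\psi$ has image $pN^\psi$ in $N^\psi$. Hence the form on $N_\psi$ is $p$ times a perfect one.

The Seifert form of $F_Q$ induces a perfect bilinear form $S$ on $H^5(M_Q,\Z)$. It is flat over $\mathcal{U}$ and invariant under our finite group. Since the number of variables is even, it is symmetric on the $\mu_6$-invariant part. Thus $S(\alpha,\bar\beta)$ is a Hermitian form on $E_Q$. We claim that it is an integer multiple of a perfect form.

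At the Fermat point, the Thom--Sebastiani theorem \cite{Sa} identifies $H^5(M_Q,\Z)$ with $H^1(C,\Z)^{\otimes3}$, compatibly with the Seifert forms up to sign. Here $C$ is the affine curve $s^6+t^3=1$. The group $\mu_3$ acts freely on $C$, and $C/\mu_3$ has the homotopy type of a bouquet of four circles. We may choose the circles so that the covering is trivial over three of them. It follows that
\[
H^1(C,\Z)\simeq\Z\oplus\Z[\mu_3]^3 .
\]
Let $N\subset H^1(C,\E)$ be the eigenlattice for the character of $s\,ds\wedge dt$. By the remark, the form on $N$ is $3$ times a perfect one.

Now $E_Q$ is the $\iota$-invariant part of $N^{\otimes3}$, and $\iota$ has eigenvalues $1,-1,-1$ on $N$. As $2$ is inert in $\E$, the $2$-adic completion of $N$ is a sum of trivial, sign and regular modules for $\langle\iota\rangle$. If no regular module occurs, then $E_Q$ is an orthogonal summand of $N^{\otimes3}$. Otherwise the completion of $N$ is the sum of a regular module and a sign module. The completion of $N^{\otimes3}$ is then the sum of a free module and a sign module, and the remark applies with $p=2$. The claim follows in both cases.

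By irreducibility, $S(\alpha,\bar\beta)$ is a real multiple of $\int\alpha\wedge\bar\beta$. The latter form is negative on $H_Q^{3,1}$ and positive on $H_Q^{2,2}$. Finally, $I_{12,1}$ is the only unimodular Hermitian $\E$-lattice of signature $(12,1)$ \cite{Al1}.
\end{proof}

We may therefore regard $\Pi$ as a multivalued map from $\mathcal{U}$ to the cone over $\mathcal{B}^{12}$, well defined modulo $\Gamma_{12}$.

\subsection{The action of $(\SL_2)^3$}\label{ssec:action}

Let $z_1,\dots,z_6$ stand for the variables $x_i,m_i$. The operators $z_j$ and $\partial_j$ span a twelve-dimensional space, which is symplectic for the commutator. Its symplectic Lie algebra consists of the operators
\[
\mathsf{D}=\tfrac12\sum a_{jk}\partial_j\partial_k+\sum b_{jk}\bigl(z_j\partial_k+\tfrac12\delta_{jk}\bigr)+\sum c_{jk}z_jz_k ,
\]
acting by commutators. For each pair $(x,m)=(x_i,m_i)$ we put
\[
\mathsf{e}=x\partial_m-3m^2,\qquad\mathsf{h}=3x\partial_x+m\partial_m+2,\qquad\mathsf{f}=\partial_m^2+9m\partial_x .
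\]
Then $[\mathsf{h},\mathsf{e}]=2\mathsf{e}$, $[\mathsf{h},\mathsf{f}]=-2\mathsf{f}$ and $[\mathsf{e},\mathsf{f}]=3\mathsf{h}$. This copy of $\mathfrak{sl}_2$ acts on $\langle x,m,\partial_m,\partial_x\rangle$ with weights $3,1,-1,-3$. So we may identify that space with $V_i$, and the whole space with $W$.

The annihilator of $e^{-Q}$ in $W$ is the Lagrangian subspace spanned by the $\partial_j+\partial Q/\partial z_j$. In this way $\mathcal{Q}$ becomes the big cell of $Y$. We put
\[
\sigma(Q)=\bigwedge_j\,(\partial_j+\partial Q/\partial z_j)\in\textstyle\bigwedge^6W .
\]
For $\mathsf{D}$ as above we have $\mathsf{D}e^{-Q}=(\kappa-\dot Q)e^{-Q}$, where $\dot Q\in\mathcal{Q}$ is the velocity of $Q\in Y$ under $\mathsf{D}$, and
\[
2\kappa=\sum b_{jj}-\sum a_{jk}\frac{\partial^2Q}{\partial z_j\partial z_k} .
\]
The coefficient of $\partial_1\wedge\cdots\wedge\partial_6$ in $\mathsf{D}\sigma(Q)$ is $-2\kappa$. Hence the map
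\begin{equation}\label{gauss}
c\,e^{-Q}\mapsto c^{-2}\sigma(Q)
\end{equation}
to the cone over $Y$ is $\mathfrak{sp}(W)$-equivariant.

\begin{lemma}\label{invariance}
The multivalued function $c^{-2}\sigma(Q)\mapsto c\,\Pi(Q)$ on the cone over $\mathcal{U}$ is annihilated by the Lie algebra of $G_0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a $5$-cycle in $M_Q$, and let $\hat\gamma$ be the cone over it for the weighted action of $\mathbb{R}_{\geq0}$. Since $\omega$ has twice the weight of $F_Q$, we have
\[
\int_\gamma\omega/dF_Q=\int_{\hat\gamma}e^{-Q}e^{-\sum t_i^3}\omega .
\]
The same cone computes this period for all nearby $Q$. By \eqref{gauss}, we must show that the right side vanishes when $u=e^{-Q}$ is replaced by $\mathsf{h}u$, $\mathsf{e}u$ or $\mathsf{f}u$. Put $g=e^{-t^3}$. For any function $u$ of $(x,m)=(s^3,st)$, the chain rule gives
\begin{align*}
s\,(\mathsf{h}u)\,g&=\partial_s(s^2ug),\\
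s\,(\mathsf{e}u)\,g&=\partial_t(s^3ug),\\
s\,(\mathsf{f}u)\,g&=\partial_t\bigl((\partial_mu)g\bigr)+3\,\partial_s(tug).
\end{align*}
So each integrand is of the form $d(e^{-F_Q}\eta)$ with $\eta$ a polynomial form. Its integral over $\hat\gamma$ is zero by Stokes' theorem.
\end{proof}

\subsection{Pullback of cusp forms}

Let $\sheaf(1)$ be the Pl\"ucker bundle of $Y$, and put $R_k=H^0(Y,\sheaf(k))$. For $f\in S_{2k}$, the function $c^{-2}\sigma(Q)\mapsto f(c\,\Pi(Q))$ is single-valued and homogeneous of degree $k$. It defines a section $\Pi^*f$ of $\sheaf(k)$ over $\mathcal{U}$, which is nonzero for $f\neq0$ by Lemma \ref{hodge}.

\begin{proposition}\label{pullback}
The section $\Pi^*f$ extends to an element of $R_k^G$.
\end{proposition}

\begin{proof}
The function $f(\Pi(Q))$ is bounded by a constant times the $(-2k)$-th power of the Hodge norm of $\Pi(Q)$. By the regularity of the Gauss--Manin connection and Schmid's estimates \cite{Sc}, it has moderate growth. Thus $\Pi^*f$ is a rational section. It is $G_0$-invariant by Lemma \ref{invariance}. It is also $\Sym_3$-invariant, because permuting the pairs $(s_i,t_i)$ preserves $\omega$ and commutes with $\sigma$. Hence every component $D$ of its polar divisor is $G_0$-invariant and lies in $Y\setminus\mathcal{U}$. We show that no such $D$ exists.

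The divisor $Y\setminus\mathcal{Q}$ is not invariant, since $G_0$ does not preserve $\langle z_1,\dots,z_6\rangle$. So a general point $Q\in D$ lies in $\mathcal{Q}$, and $F_Q$ has a critical point $(s,t)\neq0$. If $s_i=0$ there, then $\partial F_Q/\partial t_i=3t_i^2$ forces $t_i=0$. The restriction of $F_Q$ to $s_i=t_i=0$ then has a nonzero critical point. This is a nontrivial condition on the restriction $Q'$ of $Q$ to $x_i=m_i=0$, so $D$ would be defined by an equation in $Q'$ alone. However, the $i$-th operator $\mathsf{f}$ moves $Q'$ with velocity $-\ell^2$, where $\ell$ is the restriction of $\partial Q/\partial m_i$. The linear form $\ell$ can be chosen freely while $Q'$ is fixed, and squares span all quadratic forms. This contradicts the invariance of $D$.

Therefore $s_0s_1s_2\neq0$ at all nonzero critical points. There the $z_j$ are local coordinates, and the $2$-jet of the equation of $Z_Q$ can be prescribed by the choice of $Q$. A degenerate critical point thus occurs only in codimension $2$. It follows that $Z_Q$ acquires only ordinary nodes at a general point of $D$.

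Take a general disc transverse to $D$, with parameter $\epsilon^2$. The monodromy is the product of the reflections in the vanishing cycles, which are mutually orthogonal and have self-intersection $2$. It is an involution, so the period map extends over the $\epsilon$-disc. We can write
\[
\Pi=\epsilon^a\,\Pi_0(\epsilon),\qquad a\in\Z,
\]
with $\Pi_0$ holomorphic and $\Pi_0(0)$ of negative norm. The vector $\Pi_0(0)$ is an eigenvector of the monodromy. Since the $(-1)$-eigenspace is positive definite, $\Pi_0(0)$ is orthogonal to the vanishing cycles. The period of $\Pi$ over such a cycle is therefore $O(\epsilon^{a+1})$.

On the other hand, $\Pi$ is the residue of a $5$-form with a double pole whose numerator does not vanish at the nodes. Its vanishing period is asymptotic to a nonzero multiple of $\frac{d}{d\delta}\delta^{3/2}$ at $\delta=\epsilon^2$, that is, of $\epsilon$. Hence $a\leq0$, and $f(\Pi)=\epsilon^{-2ka}f(\Pi_0)$ is bounded. So $D$ is not a pole.
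\end{proof}

Taking ratios of cusp forms, we see that the periods define a dominant rational map
\[
\mathcal{P}\colon Y/G\dashrightarrow X_{12}.
\]

\section{Degree of the period map}\label{sec:degree}

We bound the number of $G_0$-invariants by comparing $G_0$ with a subgroup whose invariants can be counted exactly.

\begin{lemma}\label{count}
We have $\dim R_k^{G_0}\leq c_Y\,k^{12}/12!+O(k^{11})$, where
\[
c_Y=\frac{286}{4\cdot12^3}<0.04138 .
\]
\end{lemma}

\begin{proof}
Let $G_1\simeq(\Sp_2)^3$ be the product of the symplectic groups of the planes $\langle x_i,\partial_{x_i}\rangle$. Let $Z\simeq\{\pm1\}^3$ be the center of $\prod\Sp(V_i)$.

We first decompose $R_k$ under $\prod\Sp(V_i)$. A maximal unipotent subgroup has dimension $12$. It acts on $\mathcal{Q}$ by adding quadratic forms in each pair $(x_i,m_i)$ and by the substitutions $m_i\mapsto m_i+c_ix_i$, and this action is generically free. The graded ring of highest weight vectors is finitely generated, and so has dimension $1+21-12$. Thus $R_k$ has $O(k^9)$ irreducible summands. All coordinates of their highest weights are at most $k$. Parts (1) and (3) of Lemma \ref{branching} now give
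\begin{equation}\label{compare}
\dim R_k^{G_0}\leq12^{-3}\dim R_k^{G_1\times Z}+O(k^{11}).
\end{equation}

Next write $W=W'\oplus W''$, where $W'$ is spanned by the $x_i,\partial_{x_i}$ and $W''$ by the $m_i,\partial_{m_i}$. The graphs of anti-isometries $W'\to W''$ form an open orbit of $\Sp(W')\times\Sp(W'')$ in $Y$, isomorphic to $\Sp_6$. Restriction to this orbit gives an embedding
\begin{equation}\label{peter}
R_k\subset\bigoplus_{\lambda_1\leq k}U_\lambda(W')\otimes U_\lambda(W'').
\end{equation}
The leading term of $\dim U_\lambda$ is $\lambda_1\lambda_2\lambda_3\prod_{i<j}(\lambda_i^2-\lambda_j^2)/720$. We apply Lemma \ref{branching} (2) with $\lambda=k(p+q,p,q)$, and then substitute $p,q=r(1\pm y)/2$. Up to $O(k^{11})$ we obtain
\begin{align*}
\dim R_k^{G_1}&\leq\frac{k^{12}}{720}\iint_{\substack{p\geq q\geq0\\ p+q\leq1}}p^2q^2(p^2-q^2)^2(2p+q)(p+2q)\,dp\,dq\\
&=\frac{k^{12}}{720\cdot128\cdot12}\int_0^1y^2(1-y^2)^2(9-y^2)\,dy .
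\end{align*}
The last integral is $208/315$, so this bound equals $286\,k^{12}/12!$.

It remains to take $Z$ into account. For $k=1$ both sides of \eqref{peter} have dimension $429=1+6^2+14^2+14^2$. Hence $R_1^{G_1}$ contains a copy of $U_{(1,1,0)}(W'')$, in which four distinct characters of $Z$ occur. Multiplying by one eigenvector for each character, we get
\[
4\dim R_k^{G_1\times Z}\leq\dim R_{k+1}^{G_1}.
\]
Together with \eqref{compare}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Suppose that $\C(Y)^{G_0}$ contains $d$ elements that are linearly independent over $\C(X_{12})$. Since $G_0$ is semisimple and $\mathrm{Pic}(Y)=\Z$, we can write them as $\phi_1/\phi_0,\dots,\phi_d/\phi_0$ with all $\phi_j$ in one space $R_l^{G_0}$. By Proposition \ref{pullback} we have an injective map
\[
(S_{2k})^{\oplus d}\to R_{k+l}^{G_0},\qquad(f_j)\mapsto\sum_{j=1}^d\phi_j\,\Pi^*f_j .
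\]
Lemmas \ref{volume} and \ref{count} give
\[
d\leq\frac{c_Y}{c_X}<\frac{0.04138}{0.003469}<11.93 .
\]
Thus $[\C(Y)^{G_0}:\C(X_{12})]\leq11$. By \eqref{six} this degree is $6\deg\mathcal{P}$, so $\deg\mathcal{P}=1$.
\end{proof}

\section{The case $n=12$}\label{sec:12}

We keep the notation of \S\ref{ssec:Lag}. Let $T\subset\SL_2$ be the diagonal torus, and let $\nu\in\SL_2$ represent the nontrivial element of the Weyl group. We choose coordinates $(w,u,a,u',w')$ on binary quartics, of $T$-weights $4,2,0,-2,-4$, such that
\[
I=a^2+uu'+ww'
\]
and such that $\nu$ fixes $a$ and exchanges $u$ with $u'$ and $w$ with $w'$.

\subsection{Reduction to a quadric bundle}

For $v\in P$, the partial derivatives of the quartic $v$ are binary cubics. So we have a linear map
\[
\alpha_v\colon\C^2\to V_+(v),\qquad\xi\mapsto(1+v)\,\partial_\xi v,
\]
which depends equivariantly on $v$. It multiplies symplectic forms by a factor $\rho(v)$. Since $(1+v)^2=2+2v$, this factor is the sum of a quadratic and a cubic invariant. Thus $\rho=c_1+c_2J$ on $P$, with constants $c_1$ and $c_2$.

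If $v$ is fixed by $T$, its partial derivatives span one of the planes $V_\pm(v)$. Exactly one of $\rho(v)$ and $\rho(-v)$ then vanishes. Such a $v$ has multiple roots. It follows that
\[
\Delta(v)=\rho(v)\rho(-v)=c_1^2I^3-c_2^2J^2
\]
is a nonzero constant multiple of the discriminant.

We write $u_i=u(v_i)$, $J_i=J(v_i)$, and so on, and set
\[
b_i=u_iu_i',\qquad\varepsilon=J_0J_1J_2,\qquad c=-\varepsilon^2\Delta_0\Delta_1\Delta_2 .
\]
Let $G'=\PGL_2\times\Sym_3$. It acts on $P^3$, the first factor diagonally and the second as in \eqref{tau}. This action is generically free and preserves $c$. Consider
\[
Y'=\{(v_0,v_1,v_2,h)\in P^3\times\mathrm{M}_2(\C)\mid\det h=c\},
\]
where $\PGL_2$ acts on $h$ by conjugation and $\Sym_3$ fixes $h$.

\begin{proposition}\label{reduction}
The quotients $Y/G$ and $Y'/G'$ are birational.
\end{proposition}

\begin{proof}
We replace each $g_i$ by the matrix $h_i=\alpha_{-v_{i+1}}^{-1}g_i\alpha_{v_i}$. The only condition on it is
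\[
\det h_i=-\rho(v_i)/\rho(-v_{i+1}),
\]
and $\tau$ replaces $h_i$ by $h_{-i-1}^{-1}$. The two eigenlines of $h_2h_1h_0$, together with their images under $h_0$ and $h_1h_0$, define an unordered pair of points in $(\proj^1)^3$. This pair depends $G$-equivariantly on the data. By the slice method we may assume that $h_i=\mathrm{diag}(\lambda_i,\lambda_i')$ for all $i$. The remaining group is generated by $T^3$, $\Sym_3$ and the diagonal element $\nu$. Here $T^3$ multiplies $\lambda_i$ by $t_{i+1}/t_i$, and $\nu$ exchanges $\lambda_i$ and $\lambda_i'$.

Put $L=\C(P^3)^{T^3}$. The function field of the slice is generated over $L$ by the $u_i$ and $\lambda_i$. A monomial in the $\lambda_i$ can be made $T^3$-invariant by a monomial in the $u_i$ exactly when its three exponents have the same parity. Hence the field of $T^3$-invariants is $L(\eta_0,\eta_1,\eta_2)$, where
\[
\eta_i=\frac{\lambda_{i-1}\lambda_i\,u_{i-1}}{\lambda_{i+1}\,u_{i+1}} .
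\]
Consider the $\nu$-invariant elements
\[
\beta=\varepsilon\rho(v_0)\Delta_2b_2,\qquad\beta'=\tau(\beta)=-\varepsilon\rho(-v_0)\Delta_1b_1
\]
of $L$. We have $\tau(\eta_0)=\eta_0^{-1}$, and the formula for $\det h_i$ gives $\eta_0\,\nu(\eta_0)=\beta/\beta'$. Therefore
\[
\xi_0=\frac{\beta+\beta'\eta_0}{1+\eta_0}
\]
is fixed by $\tau$ and satisfies $\xi_0\,\nu(\xi_0)=\beta\beta'=c\,b_1b_2$. Define $\xi_1$ and $\xi_2$ by shifting the indices. Then
\[
\C(Y)^G=L(\xi_0,\xi_1,\xi_2)^{\langle\nu\rangle\times\Sym_3},
\]
where $\Sym_3$ permutes the $\xi_i$ and
\begin{equation}\label{xi}
\nu(\xi_i)=c\,b_{i-1}b_{i+1}/\xi_i .
\end{equation}

For $Y'$ we use the slice $h=\mathrm{diag}(y,c/y)$. Its field of $T$-invariants is $L(u_1/u_0,u_2/u_0,y)$, and $\C(Y')^{G'}$ is the subfield fixed by $\nu$ and $\Sym_3$. Put
\[
\xi_i'=y\,u_{i-1}u_{i+1}\,\frac{u_0'+u_1'+u_2'}{u_0+u_1+u_2}.
\]
These functions are $T$-invariant. They generate the field of $T$-invariants over $L$, because $\xi_i'/\xi_j'=u_j/u_i$ and $u_i'=b_i/u_i$. They are permuted by $\Sym_3$ and satisfy \eqref{xi}. So the substitution $\xi_i\mapsto\xi_i'$ is equivariant, and it identifies $\C(Y)^G$ with $\C(Y')^{G'}$.
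\end{proof}

\subsection{The rationality of $X_{12}$}

Let $K=\C(P^3)^{G'}$. The equivariant rational maps $P^3\dashrightarrow\mathrm{M}_2(\C)$ form a quaternion algebra $\mathcal{A}$ over $K$. The field $\C(Y')^{G'}$ is the function field of the affine quadric $\mathrm{Nrd}(h)=c$ in $\mathcal{A}$.

\begin{lemma}\label{section}
The element $c$ is a reduced norm from $\mathcal{A}$. Hence $Y'/G'$ is birational to $(P^3/G')\times\proj^3$.
\end{lemma}

\begin{proof}
Let $K'$ be the field of invariants of $\PGL_2\times\langle\tau\rangle$ on $P^3$. It is a cubic extension of $K$. It contains $e=J_0^2\Delta_0$, whose norm to $K$ is $-c$. The reduced norms form a group containing $\C^\times$. By Knebusch's norm principle (\cite{La}, Chapter VII), it suffices to show that $e$ is a reduced norm from $\mathcal{A}\otimes K'$.

Binary quartics can also be regarded as traceless self-adjoint operators on $\mathfrak{sl}_2$. The discriminant of a quartic is then proportional to that of the characteristic polynomial. The quartic $J_0v_0$ is $\tau$-invariant, so it defines a self-adjoint operator on the pure quaternions of $\mathcal{A}\otimes K'$. Its discriminant is $e$ times a nonzero square.

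By Springer's theorem (loc.\ cit.) we may pass to an extension of $K'$ of odd degree. So we may assume that the operator has an eigenvector $q$. It is anisotropic because the eigenvalues are distinct. Its orthogonal complement is a free module of rank one over the quadratic algebra $K'[q]$. There the operator has the form $z\mapsto\gamma z+\delta\bar z$, with $\gamma\in K'$ and $\delta\in K'[q]$. The eigenvalues on this plane are $\gamma\pm(\delta\bar\delta)^{1/2}$. Hence $e$ equals $\delta\bar\delta=\mathrm{Nrd}(\delta)$ up to a square.
\end{proof}

\begin{proposition}\label{rational}
The variety $(P^3/G')\times\proj^2$ is rational.
\end{proposition}

\begin{proof}
By the no-name lemma this variety is birational to $(P^3\times\proj(\mathfrak{sl}_2))/G'$. By the slice method it is birational to $P^3/(\mathrm{O}_2\times\Sym_3)$, where $\mathrm{O}_2\subset\PGL_2$ is generated by $T$ and $\nu$.

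The functions $p=wu'/u$ and $p'=w'u/u'$ on $P$ are $T$-invariant and are exchanged by $\nu$. Put
\[
z_\pm=a\pm\tfrac{\sqrt{-1}}2(p+p'),\qquad r=\tfrac12(p-p').
\]
The equation of $P$ becomes $z_+z_--r^2+uu'=1$. So $(u,u',z_+,r)$ are birational coordinates on $P$. Both $\mathrm{O}_2$ and the map $v\mapsto-v$ act linearly in these coordinates.

Thus $P^3$ is equivariantly birational to a vector bundle over the space $(\C^2)^3$ with coordinates $(u_i,u_i')$. The group $\mathrm{O}_2\times\Sym_3$ acts generically freely on $(\C^2)^3$, so the no-name lemma reduces us to this space. Gram matrices identify $(\C^2)^3/\mathrm{O}_2$ with the variety of symmetric $3\times3$ matrices of rank $2$, on which $\Sym_3$ permutes the indices. Taking kernels makes this variety birationally a vector bundle over $\proj^2$. Since $\proj^2/\Sym_3=\proj(1,2,3)$ is rational, one more application of the no-name lemma ends the proof.
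\end{proof}

Theorem \ref{main} now follows from Theorem \ref{model}, Proposition \ref{reduction}, Lemma \ref{section} and Proposition \ref{rational}.

\section{The case $n=13$}\label{sec:13}

We use the numerical criterion for uniruledness, as was done for modular varieties in \cite{GH} and \cite{Mae}. Following the idea of \cite{BBFW} in the orthogonal case, we measure the branch divisor by a volume formula.

\begin{proof}[Proof of Theorem \ref{thirteen}]
Let $\Gamma=\Gamma_{13}$, and let $\mathcal{L}$ be the $\Q$-line bundle of modular forms of weight $1$. It is ample on the Baily--Borel compactification of $X_{13}$, which is normal and has a finite boundary. The canonical class is $14\mathcal{L}-B$, where $B$ is the $\Q$-divisor whose pullback to the ball is the ramification divisor.

For $r\in I_{13,1}$ with $(r,r)=2$, the reflection $z\mapsto z-(z,r)r$ belongs to $\Gamma$. So $r^\perp$ lies in the ramification divisor. Each such hyperplane comes from six vectors $r$. Therefore
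\[
\frac{B\cdot\mathcal{L}^{12}}{\mathcal{L}^{13}}\geq\frac16\sum_r\frac{\vol(\Gamma_r)}{\vol(\Gamma)} .
\]
Here $r$ runs over the $\Gamma$-orbits of vectors of norm $2$, and $\Gamma_r$ is the stabilizer. The covolumes are taken in the real unitary groups, normalized so that the compact forms have volume $1$.

The lattice $I_{13,1}$ is alone in its genus. By Siegel's formula \cite{We}, the sum is
\[
\Bigl(\frac{2\pi}{\sqrt3}\Bigr)^{14}\frac{2^{13}}{13!}\prod_p\delta_p ,
\]
where $\delta_p$ is the $p$-adic density of solutions of $(r,r)=2$. (For $n=4$ the same formula gives the mirrors degree $75$, which is the weight of the Borcherds product with that divisor in \cite{AF}.) The factor in front of the product exceeds $89.9$. Nonzero solutions modulo $p$ are smooth points of the equation. Counting them gives $\delta_p\geq1-p^{-14}$ for $p\neq3$, and $\delta_3\geq1-3^{-7}$. Hence $\prod_p\delta_p>0.999$, and
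\[
B\cdot\mathcal{L}^{12}>14.9\,\mathcal{L}^{13}.
\]

A general complete intersection curve for a large multiple of $\mathcal{L}$ lies in the smooth locus of $X_{13}$. By the last inequality the canonical class has negative degree on it. These curves cover a dense subset, so $X_{13}$ is uniruled by the theorem of Miyaoka and Mori \cite{MM}.
\end{proof}

\end{document}
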